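\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\spa}{span}

\begin{document}

\title[Essential normality and unions of varieties]{Essential normality and unions of varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Kennedy and Shalit on quotients of the Drury--Arveson module. These say that $p$-essential normality is preserved by isomorphisms of homogeneous varieties and by certain non-invertible linear maps, and they verify the Arveson--Douglas conjecture for unions of subspaces and for unions of essentially normal varieties with disjoint spans. The hard ingredient in the original argument is Hartz's theorem on closed sums of Fock spaces. We obtain the required form of that theorem from a half-page induction.
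\end{abstract}

\maketitle

\section{Introduction}

This note gives elementary proofs of the main results of Kennedy and Shalit \cite{KS12} on the essential normality of quotient modules attached to homogeneous varieties. The simplification comes from one observation about unions of subspaces: a backward shift in a direction orthogonal to one of the subspaces removes that subspace from the union.

Write $\HH_n$ for the homogeneous polynomials of degree $n$ in $d$ variables. The Drury--Arveson space $H^2_d=\bigoplus_n\HH_n$ has the monomials as an orthogonal basis, with
\begin{equation}\label{eq:norm}
\|z^\alpha\|^2=\alpha!/|\alpha|!.
\end{equation}
This norm is invariant under unitary changes of variables. For $\lambda\in\C^d$, we abbreviate the polynomial $\langle z,\lambda\rangle^n$ to $\lambda^n$. Then $\langle f,\lambda^n\rangle=f(\lambda)$ for $f\in\HH_n$.

For $v\in\C^d$, let $S_v$ be multiplication by $\langle z,v\rangle$, an operator of norm $\|v\|$. The operators $S_i=S_{e_i}$ form the $d$-shift \cite{Arv98}. On $\HH_n$ with $n\geq1$ we have $S_i^*=\frac1n\partial_i$, which gives
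\begin{equation}\label{eq:shift}
S_v^*\lambda^n=\langle v,\lambda\rangle\lambda^{n-1},\qquad
\sum_iS_iS_i^*=1,\qquad
[S_i^*,S_j]=\frac{\delta_{ij}-S_jS_i^*}{n+1}.
\end{equation}
An operator $T$ is \emph{graded} if it shifts degrees by a fixed amount, and $\|T\|_n$ denotes the norm of its restriction to $\HH_n$.

By a \emph{homogeneous variety} we mean the zero set $V$, in the unit ball $\B_d$, of a proper homogeneous ideal. We do not distinguish a linear subspace from its intersection with the ball. Put
\[
V^n=\spa\{\lambda^n:\lambda\in V\},\qquad \F_V=\bigoplus_{n\geq0}V^n.
\]
Thus $\F_V$ is the orthogonal complement of the ideal of $V$, and $(V\cup W)^n=V^n+W^n$. For large $n$, the Hilbert function $\dim V^n$ is a polynomial of degree $\dim V-1$ (it is zero if $V=\{0\}$).

Let $P_V$ be the projection onto $\F_V$. This space is invariant under every $S_v^*$, so the compression $S^V_v=P_VS_vP_V$ equals $P_VS_v$. The compressions generate a norm-closed unital algebra $\A_V$ on $\F_V$. Throughout, $p\geq1$ and $\LL^p$ is the Schatten class. The module $\F_V$ is \emph{$p$-essentially normal} if $[S_i^{V*},S_j^V]\in\LL^p$ for all $i,j$.

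A linear map $A:\C^d\to\C^{d'}$ acts on polynomials by $\tilde Af=f\circ A^*$, and
\begin{equation}\label{eq:tilde}
\tilde A\lambda^n=(A\lambda)^n,\qquad \tilde AS_v=S_{Av}\tilde A,\qquad
\widetilde{AB}=\tilde A\tilde B,\qquad\|\tilde A\|_n\leq\|A\|^n.
\end{equation}
The inequality follows from the singular value decomposition of $A$.

Let $L$ be a subspace, with orthogonal projection $q$. In orthonormal coordinates adapted to $L$, the space $\F_L$ consists of the functions of the coordinates of $L$ alone. Hence $P_L=\tilde q$, and \eqref{eq:norm} gives
\begin{equation}\label{eq:normal}
\|S_vf\|=\frac{\|v\|\,\|f\|}{\sqrt{n+1}},\qquad f\in L^n,\ v\perp L.
\end{equation}
Since $S_{qv}$ leaves $\F_L$ invariant, it follows that
\begin{equation}\label{eq:single}
\|P_L^\perp S_vP_L\|_n\leq\frac{\|v\|}{\sqrt{n+1}},\qquad v\in\C^d.
\end{equation}

The motivation for \cite{KS12} was the following form of a conjecture of Arveson \cite{Arv05} and Douglas \cite{Dou06}.

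\begin{conjecture}[Geometric Arveson--Douglas conjecture]\label{conj}
If $V$ is a homogeneous variety and $p>\dim V$, then $\F_V$ is $p$-essentially normal.
\end{conjecture}

Among the cases treated over the years are curves and varieties in $\B_3$ \cite{GW08}, and varieties that are smooth away from the origin \cite{EE15}. Two proofs of the full conjecture have just appeared as preprints. Bruce and Dor-On \cite{BD26} use limits of translated ideals and H\"ormander's division theorem. Ding, Fang and Tang \cite{DFT26} use Quot schemes and $\bar\partial$-estimates. Their theorem goes far beyond what is proved here, and we do not use it.

In \cite{KS12}, both the theorem on isomorphisms and the theorem on unions of subspaces depend on Hartz's theorem \cite[Corollary 5.8]{Har12}, which implies that $\F_{L_1}+\dots+\F_{L_k}$ is closed for any subspaces $L_j$. Hartz works in the full Fock space, where his result is stronger than we need, and argues with Friedrichs angles in the Calkin algebra. We keep his induction on $k$ and his reduction to subspaces with trivial intersection, a version of which is in \cite[Lemma 7.12]{DRS11}. What is new, as far as we know, is the inductive step in Proposition \ref{prop:key} and the approximate intertwining relation in Proposition \ref{prop:intertwine}.

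Section \ref{sec:unions} contains the induction, together with two short preparatory results.

In Section \ref{sec:maps}, we prove that $p$-essential normality is preserved, for every $p\geq1$, by isomorphisms of the algebras $\A_V$ and by a class of non-invertible maps. These are Theorems 2.1 and 2.3 of \cite{KS12}. Apart from textbook facts, the only result we quote is the description of isomorphisms by linear maps, due to Davidson, Ramsey and Shalit \cite{DRS11}. As in \cite{KS12}, it serves to put the hypothesis of the first theorem in geometric form.

In Section \ref{sec:applications}, we deduce Theorems 4.1 and 4.2 of \cite{KS12}, on unions with disjoint spans and unions of subspaces. The second of these needs only Lemma \ref{lem:criterion} and Proposition \ref{prop:key}.

\section{Unions of varieties and essential normality}\label{sec:unions}

\subsection{The role of the dimension}

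Put $R_v^V=P_V^\perp S_vP_V$. Part (2) of the next lemma is the usual criterion for essential normality (see \cite[Proposition 4.2]{Arv07} and \cite[Lemma 3.1]{KS12}). For $V=\B_d$, part (3) is in \cite[Proposition 5.3]{Arv98}.

\begin{lem}\label{lem:criterion}
Let $V$ be a homogeneous variety of dimension $m$.
\begin{enumerate}
\item If $T=TP_V$ is graded and $\|T\|_n=O(n^{-s})$, then $T\in\LL^r$ whenever $r\geq1$ and $rs>m$.
\item For $p>m$, the module $\F_V$ is $p$-essentially normal if and only if $R^V_v\in\LL^{2p}$ for all $v$.
\item If $m\geq2$ and $p\leq m$, then $\F_V$ is not $p$-essentially normal.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h(n)=\dim V^n$. For (1), the trace of $|T|^r$ is at most $\sum_n h(n)\|T\|_n^r$, and the terms of this series are $O(n^{m-1-rs})$.

For (2), coinvariance of $\F_V$ gives
\[
[S_i^{V*},S_j^V]=P_V[S_i^*,S_j]P_V-(R_{e_i}^V)^*R_{e_j}^V.
\]
The first term on the right is in $\LL^p$, by \eqref{eq:shift} and (1). The second is in $\LL^p$ for all $i,j$ exactly when every $R^V_{e_i}$ is in $\LL^{2p}$.

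For (3), let $D_n$ be the restriction of $\sum_i[S_i^{V*},S_i^V]$ to $V^n$, where $n\geq1$. The trace of $S_i^{V*}S_i^V$ on $V^n$ equals that of $S_i^VS_i^{V*}$ on $V^{n+1}$. So $D_n$ has trace $h(n+1)-h(n)$, by \eqref{eq:shift}. By H\"older's inequality, there is $a>0$ such that for large $n$,
\[
\operatorname{trace}|D_n|^p\geq h(n)^{1-p}\big(h(n+1)-h(n)\big)^p\geq a\,n^{m-1-p}.
\]
This is not summable when $p\leq m$.
\end{proof}

\subsection{Unions of subspaces}

\begin{prop}\label{prop:key}
Let $L=L_1\cup\dots\cup L_k$ be a union of subspaces of $\C^d$, and write $P_j=P_{L_j}$. There is a constant $C$ such that
\begin{equation}\label{eq:frame}
\|f\|^2\leq C\sum_j\|P_jf\|^2,\qquad f\in\F_L.
\end{equation}
Consequently, there is a bounded degree-preserving operator $G$ with
\begin{equation}\label{eq:G}
P_L=P_1G+\dots+P_kG.
\end{equation}
In particular, $\F_{L_1}+\dots+\F_{L_k}$ is closed.
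\end{prop}

\begin{proof}
Inequality \eqref{eq:frame} says that $\sum_jP_j$ is invertible on $\F_L$. Its inverse, extended by zero, will serve as $G$. We prove \eqref{eq:frame} by induction on $k$, for all $d$ at once. It is trivial if $k=1$ or if every $L_j$ is $\C^d$.

First we remove the common part $K=\bigcap_jL_j$. Choose orthonormal coordinates $(x,y)$ on $K\oplus K^\perp$, and let $P_j'$ be the projection associated with $L_j\ominus K$ in the Drury--Arveson space of the variables $y$. If $g(y)$ is homogeneous of degree $n$, then
\[
P_j(x^\alpha g)=x^\alpha P_j'g,\qquad
\|x^\alpha g\|^2=\frac{\alpha!\,n!}{(|\alpha|+n)!}\,\|g\|^2.
\]
So the tuple $(P_j)$ is unitarily equivalent to a direct sum of copies of $(P_j')$, one for each $\alpha$. We may therefore assume that $K=\{0\}$.

Now the spaces $L_j^\perp$ span $\C^d$, so there is a basis of unit vectors $v_1,\dots,v_d$, each orthogonal to one of the $L_j$. Let $f\in L^n$ with $n\geq1$. The constants below do not depend on $f$ or $n$. Since each $S_i^*$ is a linear combination of the $S_{v_l}^*$,
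\[
\|f\|^2=\sum_i\|S_i^*f\|^2\leq C_1\sum_l\|S_{v_l}^*f\|^2.
\]
If $v_l\perp L_i$, then $S_{v_l}^*$ annihilates $L_i^n$ by \eqref{eq:shift}. Hence $S_{v_l}^*f$ belongs to $\sum_{j\neq i}L_j^{n-1}$, and the inductive hypothesis gives
\[
\|S_{v_l}^*f\|^2\leq C_2\sum_j\|P_jS_{v_l}^*f\|^2.
\]
Writing $f=P_jf+P_j^\perp f$ and using the adjoint of \eqref{eq:single}, we get
\[
\|P_jS_{v_l}^*f\|\leq\|P_jf\|+n^{-1/2}\|f\|.
\]
Together, the three inequalities give
\[
\|f\|^2\leq C_3\sum_j\|P_jf\|^2+\frac{C_3}{n}\|f\|^2.
\]
This proves \eqref{eq:frame} on $L^n$ for all $n\geq2C_3$, with constant $2C_3$. In each of the finitely many remaining degrees, $\sum_jP_j$ is positive definite on the finite-dimensional space $L^n=\sum_jL_j^n$. Since the $P_j$ preserve degrees, \eqref{eq:frame} follows.
\end{proof}

\subsection{Unions with disjoint spans}

The exponential estimate in the next proof is the one used in \cite[Lemma 7.10]{DRS11} and \cite[Proposition 2.2]{KS12}.

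\begin{prop}\label{prop:disjoint}
Let $V=V_1\cup\dots\cup V_k$, where the $V_j$ are homogeneous varieties and $\spa V_i\cap\spa V_j=\{0\}$ for $i\neq j$. For every $p\geq1$, the module $\F_V$ is $p$-essentially normal if and only if all of the $\F_{V_j}$ are.
\end{prop}

\begin{proof}
Write $P_j=P_{V_j}$, and let $q_j$ be the projection onto $\spa V_j$. There is $c\in(0,1)$ with $\|q_iq_j\|\leq c$ for $i\neq j$. Since $P_j\leq\tilde q_j$, it follows from \eqref{eq:tilde} that $\|P_iP_j\|_n\leq c^n$ for $i\neq j$.

The addition map $\Sigma:\bigoplus_jV_j^n\to V^n$ is onto, and $\Sigma^*\Sigma=(P_iP_j)_{i,j}$ is within $kc^n$ of the identity. The eigenvalues of $\Sigma\Sigma^*=\sum_jP_j|_{V^n}$ are among those of $\Sigma^*\Sigma$, so $\|P_V-\sum_jP_j\|_n\leq kc^n$.

Write $\equiv$ for equality modulo $\LL^1$. Since $\dim\HH_n$ grows polynomially, we have shown that $P_iP_j\equiv0$ for $i\neq j$, and that $P_V\equiv\sum_jP_j$. Hence $S_v^V=P_VS_v\equiv\sum_jS_v^{V_j}$. As $S_v^{V_j}=P_jS_vP_j$, the cross terms in a commutator are trace class, and
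\[
[S_u^{V*},S_v^V]\equiv\sum_j[S_u^{V_j*},S_v^{V_j}],\qquad
P_j[S_u^{V*},S_v^V]\equiv[S_u^{V_j*},S_v^{V_j}].
\]
These two relations give the two implications.
\end{proof}

\section{Maps of varieties and essential normality}\label{sec:maps}

\subsection{Isomorphisms}

The boundedness assertion in the next result is derived from the closed sum as in \cite[Proposition 2.5]{Har12}.

\begin{prop}\label{prop:intertwine}
Let $L=L_1\cup\dots\cup L_k$ be a union of subspaces of $\C^d$, and let $A:\C^d\to\C^{d'}$ be a linear map that is isometric on each $L_j$. Then $X=\tilde AP_L$ extends to a bounded operator from $H^2_d$ to $H^2_{d'}$, and
\[
\|(S_wX-XS_{A^*w})P_L\|_n=O(n^{-1/2}),\qquad w\in\C^{d'}.
\]
\end{prop}

\begin{proof}
Let $q_j$ be the projection onto $L_j$. By \eqref{eq:G}, $X=\sum_j\widetilde{Aq_j}\,G$ on polynomials. Each $\widetilde{Aq_j}$ is a contraction by \eqref{eq:tilde}, so $X$ is bounded.

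By \eqref{eq:G} again, it is enough to estimate $S_wX-XS_{A^*w}$ on a vector $f\in L_j^n$. Put $u=q_jA^*w$. Then $A^*w-u\perp L_j$. Also $w-Au\perp AL_j$, because
\[
\langle w-Au,A\lambda\rangle=\langle A^*w-u,\lambda\rangle=0,\qquad\lambda\in L_j.
\]
Since $S_uf\in L_j^{n+1}$, we have $XS_uf=S_{Au}Xf$ by \eqref{eq:tilde}. Therefore
\[
(S_wX-XS_{A^*w})f=S_{w-Au}Xf-XS_{A^*w-u}f.
\]
Here $Xf\in(AL_j)^n$, so \eqref{eq:normal} bounds both terms by $O(n^{-1/2})\|f\|$.
\end{proof}

We quote the following from \cite{DRS11}. The first assertion combines Proposition 7.1, Theorem 7.4 and Proposition 8.3 there (see also the introduction of \cite{Har12}). The second is given by Lemma 7.5 and Proposition 7.6.

\begin{thm}[Davidson--Ramsey--Shalit]\label{thm:DRS}
Let $V\subseteq\B_d$ and $W\subseteq\B_{d'}$ be homogeneous varieties such that $\A_V$ and $\A_W$ are algebraically isomorphic. Then there are linear maps $A:\C^d\to\C^{d'}$ and $B:\C^{d'}\to\C^d$ that restrict to mutually inverse bijections between $V$ and $W$. Moreover, $A$ and $B$ are isometric on the span of each irreducible component of $V$ and $W$, respectively.
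\end{thm}

\begin{thm}\label{thm:isomorphism}
Let $V\subseteq\B_d$ and $W\subseteq\B_{d'}$ be homogeneous varieties such that $\A_V$ and $\A_W$ are algebraically isomorphic, and let $p\geq1$. If one of $\F_V$ and $\F_W$ is $p$-essentially normal, then so is the other.
\end{thm}

\begin{proof}
Take $A$ and $B$ as in Theorem \ref{thm:DRS}. Apply Proposition \ref{prop:intertwine} to $A$ and the spans of the components of $V$ to obtain a bounded operator $X$. In the same way, obtain $Y$ from $B$ and $W$. By \eqref{eq:tilde}, $X$ and $Y$ restrict to mutually inverse maps between $V^n$ and $W^n$. In particular, $V$ and $W$ have the same dimension $m$, and
\[
P_W=XP_VYP_W,\qquad P_W^\perp XP_V=0.
\]

Suppose that $p>m$ and, by symmetry, that $\F_V$ is $p$-essentially normal. For $w\in\C^{d'}$, put $E=(S_wX-XS_{A^*w})P_V$. The two identities above give
\[
R^W_w=P_W^\perp S_wXP_VYP_W=P_W^\perp\big(E+XR^V_{A^*w}\big)YP_W.
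\]
Both $E$ and $R^V_{A^*w}$ belong to $\LL^{2p}$, by Proposition \ref{prop:intertwine} and Lemma \ref{lem:criterion}. Hence $R^W_w\in\LL^{2p}$, and $\F_W$ is $p$-essentially normal.

Now suppose that $1\leq p\leq m$. If $m\geq2$, neither module is $p$-essentially normal, by Lemma \ref{lem:criterion}(3). If $m=1$, both varieties are finite unions of lines. For a single line, the compressions are multiples of the unilateral shift, so the commutators have rank at most one. Both modules are then $p$-essentially normal, by Proposition \ref{prop:disjoint}.
\end{proof}

\begin{rem}
The proof of Theorem 2.1 in the arXiv version of \cite{KS12} uses an exact relation, which for linear multipliers reads $\tilde AS^V_v=S^W_{Av}\tilde A$ on $\F_V$. This holds before compression, but it can fail afterwards. Let $V$ be the union of the coordinate axes in $\B_2$, let $Ae_1=e_1$ and $Ae_2=(e_1+e_2)/\sqrt2$, and let $W=AV$. Then $S_1^Vz_2=0$, whereas $S_1^W\tilde Az_2\neq0$, because $z_1(z_1+z_2)$ does not vanish on $W$. Proposition \ref{prop:intertwine} takes the place of that relation here.
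\end{rem}

\subsection{Maps that need not have an inverse}

\begin{thm}\label{thm:linear}
Let $V=V_1\cup\dots\cup V_k\subseteq\B_d$ and $W=W_1\cup\dots\cup W_k\subseteq\B_{d'}$ be unions of homogeneous varieties, with $\spa W_i\cap\spa W_j=\{0\}$ for $i\neq j$. Let $A:\C^d\to\C^{d'}$ be a linear map that, for each $j$, is isometric on $\spa V_j$ and carries $V_j$ onto $W_j$. For $p\geq1$, if one of $\F_V$ and $\F_W$ is $p$-essentially normal, then so is the other.
\end{thm}

\begin{proof}
For $i\neq j$, the map $A$ is both isometric and zero on $\spa V_i\cap\spa V_j$, so this intersection is trivial. By Proposition \ref{prop:disjoint}, it remains to compare $\F_{V_j}$ with $\F_{W_j}$. Since $\langle\lambda^n,\mu^n\rangle=\langle\mu,\lambda\rangle^n$, the map $\tilde A$ is a unitary between these spaces, and $S_w^*\tilde A=\tilde AS_{A^*w}^*$ by \eqref{eq:shift}. So $\F_{W_j}$ is $p$-essentially normal if $\F_{V_j}$ is. For the converse, use a linear extension of the inverse of $A|_{\spa V_j}$.
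\end{proof}

\section{Applications}\label{sec:applications}

We finish with the two cases of Conjecture \ref{conj} obtained in \cite{KS12}.

\begin{thm}\label{thm:disjoint}
Let $V_1,\dots,V_k$ be homogeneous varieties whose spans intersect pairwise in $\{0\}$, and let $V$ be their union. If every $\F_{V_j}$ is $p$-essentially normal, then so is $\F_V$.
\end{thm}

\begin{proof}
This is one direction of Proposition \ref{prop:disjoint}. The assumption $p>\dim V$ made in \cite{KS12} is not needed.
\end{proof}

\begin{thm}\label{thm:subspaces}
If $L=L_1\cup\dots\cup L_k$ is a union of subspaces, then $\F_L$ is $p$-essentially normal for every $p>\dim L=\max_j\dim L_j$.
\end{thm}

\begin{proof}
With $P_j=P_{L_j}$, we have $P_L^\perp=P_L^\perp P_j^\perp$. So \eqref{eq:G} gives
\[
R^L_v=\sum_jP_L^\perp\,(P_j^\perp S_vP_j)\,G.
\]
Hence $\|R_v^L\|_n=O(n^{-1/2})$ by \eqref{eq:single}, and parts (1) and (2) of Lemma \ref{lem:criterion} finish the proof.
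\end{proof}

\begin{rem}
The passage from a closed sum to essential normality goes back to \cite[Theorem 4.4]{Arv07}, and is developed in \cite{Ken15,KS12}. In the degreewise form above, it also gives $\|[S_i^{L*},S_j^L]\|_n=O(1/n)$. This is the rate obtained for all homogeneous submodules in \cite{BD26,DFT26}.
\end{rem}

\end{document}
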